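\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of synchronisation by noise for the stochastic
quantisation equation in dimensions $2$ and $3$}
\author{Claude}
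\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gess and Tsatsoulis that all solutions
of the stochastic quantisation equation on the two- or three-dimensional torus
synchronise at an exponential rate. Order preservation and interpolation reduce
the theorem to the decay of the expected spatial mean of the difference of two
solutions. This decay follows from the Cameron--Martin formula for a constant
shift of the noise. No mixing theorem, strong Feller property or support theorem
is used.
\end{abstract}

\noindent{\small\textbf{MSC 2010}: 60H15, 37A25, 35K57}

\tableofcontents

\section{Introduction}

This note concerns the long-time behaviour of the stochastic quantisation
equation
\begin{equation}\label{eq:sqe}
 \begin{cases}
  (\partial_t-\Delta)u=-(u^3-3\infty u)+u+\xi
  \quad\text{on }(0,\infty)\times\TT^d,\\
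  u|_{t=0}=f,
 \end{cases}
\end{equation}
driven by space-time white noise $\xi$ on a torus $\TT^d$ of any fixed size, with
$d\in\{2,3\}$. We write $u(t;f)$ for its solution. Our aim is a simple proof of
the following result of Gess and Tsatsoulis \cite{GT20}.

\begin{theorem}\label{thm:main}
Let $\al_*=\frac12\mathbf 1_{\{d=3\}}$ and $\al_0=\al_*+\theta$, where
$\theta\in(0,\frac1{10}]$ is sufficiently small. There is $\lambda_*>0$ such
that, for all $p\geq1$, $\al\geq\al_*+\frac dp$ and $t\geq t_0>0$,
\begin{equation}\label{eq:main}
 \Big(\Exp\sup_{f_1,f_2\in\C^{-\al_0}}
 \|u(t;f_2)-u(t;f_1)\|_{-\al}^p\Big)^{\frac1p}
 \lesssim_{p,t_0}\ee^{-\frac{\lambda_*}{p}t}.
\end{equation}
\end{theorem}

The H\"older spaces $\C^{-\al}$ are defined in Section~\ref{s:notation}. In
\cite[Theorem 1.1]{GT20} the exponents satisfy $\al\in(\al_0-\delta,\al_0]$ with
$0<\delta<\theta$, and $p>\frac{d}{\al-\al_0+\delta}$ is an integer. Then
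$\frac dp<\al-\al_*$, so all these cases are covered. Time has to be bounded away
from zero, since the supremum is infinite at $t=0$; the proof in \cite{GT20} is
for $t\geq2$.

As in \cite[Corollary 1.2]{GT20}, it follows that a single random point attracts
all solutions.

\begin{corollary}\label{cor:attr}
In the setting of Theorem~\ref{thm:main}, let $\al\leq\al_0$. There is a
stationary process $\eta$ with $\eta(t)\in L^p(\Omega;\C^{-\al})$, whose marginal
law is the unique invariant measure of \eqref{eq:sqe}, such that for $t\geq t_0$
\[
 \Big(\Exp\sup_{f\in\C^{-\al_0}}\|u(t;f)-\eta(t)\|_{-\al}^p\Big)^{\frac1p}
 \lesssim_{p,t_0}\ee^{-\frac{\lambda_*}{p}t}.
\]
\end{corollary}

The proof in \cite{GT20} constructs a maximal and a minimal solution. It bounds
their distance in an $L^p$-based Besov norm by the increment of a non-linear
monotone functional, and estimates this increment along a Wasserstein coupling.
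The rate is imported from exponential mixing, proved in \cite{TW18} for $d=2$.
For $d=3$, mixing is obtained from the strong Feller property \cite{HM18} and the
support theorem for singular SPDEs \cite{HS22}.

Our proof rests on two observations. The first is that a non-negative
distribution is controlled by its total mass. Hence it is enough to study the
\emph{linear} functional $\langle u,1\rangle$, and the extremal solutions, the
auxiliary norms, the non-linear functional and the coupling are not needed. If
mixing is granted, as it is in \cite{GT20}, this observation alone proves the
theorem in a few lines (Remark~\ref{rem:mixing}).

The second observation removes mixing as well. Adding a large constant to the
noise for a short time makes one solution overtake another. Since this is a
deterministic Cameron--Martin shift, the Markov semigroup contracts the
oscillation of increasing functions. All we quote about \eqref{eq:sqe} belongs to
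its solution theory: well-posedness, coming down from infinity, and the change
of variables by which it is solved locally in time.

We next describe related work and the ideas taken from it. Synchronisation for
order-preserving systems is studied in \cite{CS04,FGS17}. The device of bounding
the distance of ordered solutions by a monotone functional, whose expectation
depends only on the marginal laws, is due to Butkovsky and Scheutzow \cite{BS20}.
We take it from there, and we take the comparison with large constant initial
data from \cite{GT20}. The mass of an ordered difference already appears in
Mueller's coupling for the stochastic heat equation \cite{Mu93}. That a positive
chance of reversing the order contracts increasing functions is a classical
principle \cite{DF66,BL88}, formulated for general couplings in \cite{KS19}; the
swap condition of \cite{BS20} is of this type.

The closest precedent for our use of the Cameron--Martin space is the work of
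Bailleul \cite{Ba23}. He proves uniqueness of the $\Phi^4_3$ measure without a
support theorem, by adding a drift in the variables of Jagannath and Perkowski
\cite{JP23}, which we also use. His drift is a random feedback that makes two
solutions meet, and it requires new a priori bounds for the controlled equation.
We only need the solutions to become ordered, and for this a constant drift and a
short-time estimate suffice. A further route to mixing, through a log-Sobolev
inequality, is taken in \cite{PW26}. Synchronisation for other singular
equations, or in infinite volume at small coupling, is obtained in
\cite{BG26,DG26,DHYZ25}.

Finally, we recall the meaning of \eqref{eq:sqe}. For a spatial mollifier
$\rho_\eps$ and $\xi_\eps=\xi*\rho_\eps$, let $u_\eps(t;f)$ solve
\begin{equation}\label{eq:approx}
 (\partial_t-\Delta)u_\eps=-(u_\eps^3-3C_\eps u_\eps)+u_\eps+\xi_\eps,
 \qquad u_\eps|_{t=0}=f*\rho_\eps.
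\end{equation}
With suitable constants $C_\eps\to\infty$ these solutions have a limit $u$ as
$\eps\to0$, which does not depend on the mollifier \cite{DPD03,Ha14}. We take
$\rho_\eps\geq0$, for instance a heat kernel.

\subsection{Notation and basic definitions}\label{s:notation}

For a distribution $f$ on $\TT^d$ and $\al>0$ we put
\[
 \|f\|_{-\al}=\sup_{0<s\leq1}s^{\frac\al2}\|\ee^{s\Delta}f\|_\infty,
 \qquad \ell(f)=\langle f,1\rangle.
\]
The space $\C^{-\al}$ is the closure of the smooth functions in this norm. The
norm decreases in $\al$, and $|\ell(f)|=|\ell(\ee^{\Delta}f)|\lesssim\|f\|_{-\al}$.
For non-integer $\gamma>0$, $\|\cdot\|_\gamma$ is the usual H\"older norm. We use
the product estimate \cite[Theorems 2.34, 2.82 and 2.85]{BCD11}
\begin{equation}\label{eq:product}
 \|fg\|_{-\al}\lesssim\|f\|_{-\al}\|g\|_\gamma,\qquad 0<\al<\gamma.
\end{equation}

We write $f\preceq g$ if $g-f$ is non-negative on non-negative test functions.
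This relation is closed under limits. A Borel function $F:\C^{-\al_0}\to\RR$ is
\emph{increasing} if $f\preceq g$ implies $F(f)\leq F(g)$, and
$\osc F=\sup F-\inf F$.

Let $(\Omega,\Prob)$ be the canonical space of white noise on $\RR\times\TT^d$. By
a \emph{white noise stochastic semi-flow} we mean a family of jointly measurable
random maps $u(t;s;\cdot)$ of $\C^{-\al_0}$, $s\leq t$, with two properties. First,
$u(t;s;\cdot)$ depends only on the noise in $[s,t]$ and is obtained from
$u(t-s;0;\cdot)$ by translating the noise in time. Second,
$u(t;s';\cdot)=u(t;s;u(s;s';\cdot))$ almost surely for $s'\leq s\leq t$. We write
$u(t;f)=u(t;0;f)$. Then $P_tF(f)=\Exp F(u(t;f))$ is a Markov semigroup.

For deterministic $h\in L^2(\RR\times\TT^d)$ and measurable $G\geq0$, the
Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CM}
 \Exp G(\xi+h)=\Exp\big[G(\xi)\,\ee^{\xi(h)-\frac12\|h\|_{L^2}^2}\big]
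 \leq\ee^{\frac12\|h\|_{L^2}^2}\big(\Exp G(\xi)^2\big)^{\frac12}.
\end{equation}
In particular, the shift by $h$ preserves null sets and convergence in
probability. We denote by $u^h(t;f)$ the random variable $u(t;f)$ evaluated at
$\xi+h$.

\section{General framework}

Fix $\al_0>\al_*\geq0$ and a white noise stochastic semi-flow on $\C^{-\al_0}$.
We impose four conditions.

\begin{assumption}\label{ass:cont}
For each $t>0$, the map $f\mapsto u(t;f)$ is almost surely continuous on
$\C^{-\al_0}$.
\end{assumption}

\begin{assumption}\label{ass:order}
If $f\preceq g$ and $t>0$, then $u(t;f)\preceq u(t;g)$ almost surely.
\end{assumption}

\begin{assumption}\label{ass:cdfi}
For all $t_0>0$, $\beta>\al_*$ and $q\geq1$,
\[
 \sup_{t\geq t_0}\,\sup_{f\in\C^{-\al_0}}\Exp\|u(t;f)\|_{-\beta}^q<\infty.
\]
\end{assumption}

\begin{assumption}\label{ass:overtake}
For each $r>0$ there are $\tau>0$ and $h\in L^2(\RR\times\TT^d)$ such that
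\[
 \Prob\big(u(\tau;f)\preceq u^h(\tau;g)\big)\geq\tfrac12
 \qquad\text{whenever }\|f\|_{-\al_0},\|g\|_{-\al_0}\leq r.
\]
\end{assumption}

\begin{theorem}\label{thm:general}
Under Assumptions \ref{ass:cont}--\ref{ass:overtake} there is $\lambda_*>0$ such
that \eqref{eq:main} holds for all $p\geq1$, $\al\geq\al_*+\frac dp$ and
$t\geq t_0>0$.
\end{theorem}

\begin{proof}
Denote the supremum of $\|u(t;f_2)-u(t;f_1)\|_{-\al}$ over $f_1,f_2$ by $S(t)$.

\smallskip
\textit{Step 1: Reduction to the mean.} We show that
\begin{equation}\label{eq:reduction}
 \Exp S(t)^p\lesssim_{p,t_0}(\osc P_t\ell)^{\frac12}.
\end{equation}
The norm $\|\cdot\|_{-\al}$ is lower semi-continuous on $\C^{-\al_0}$. By
Assumption~\ref{ass:cont} we may therefore restrict $f_1,f_2$ to a countable
dense set of smooth functions. Let $D_n=u(t;n)-u(t;-n)\succeq0$, the initial data
being the constants $\pm n$. If $\|f_1\|_\infty,\|f_2\|_\infty\leq n$, then
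Assumption~\ref{ass:order} gives
\[
 -D_n\preceq u(t;f_2)-u(t;f_1)\preceq D_n.
\]
As the heat kernel is positive, $\|u(t;f_2)-u(t;f_1)\|_{-\al}\leq\|D_n\|_{-\al}$.
Thus $S(t)\leq\liminf_n\|D_n\|_{-\al}$, and by Fatou's lemma it suffices to bound
$\Exp\|D_n\|_{-\al}^p$ uniformly in $n$.

Put $\beta=\al_*+\frac d{2p}$. For $s\leq1$ the heat kernel is bounded by a
multiple of $s^{-d/2}$. Since $D_n\succeq0$, we have the two bounds
\[
 \|\ee^{s\Delta}D_n\|_\infty\lesssim s^{-\frac d2}\,\ell(D_n),
 \qquad
 \|\ee^{s\Delta}D_n\|_\infty\leq s^{-\frac\beta2}\|D_n\|_{-\beta}.
\]
Multiply the first by the $(2p-1)$-th power of the second. Because
$d+(2p-1)\beta\leq2p\al$, this yields
\[
 \|D_n\|_{-\al}^{2p}\lesssim\ell(D_n)\,\|D_n\|_{-\beta}^{2p-1}.
\]
Taking square roots and applying the Cauchy--Schwarz inequality, we get
\[
 \Exp\|D_n\|_{-\al}^p\lesssim
 \big(\Exp\,\ell(D_n)\big)^{\frac12}
 \big(\Exp\|D_n\|_{-\beta}^{2p-1}\big)^{\frac12}.
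\]
The last factor is bounded by Assumption~\ref{ass:cdfi}, and by linearity
$\Exp\,\ell(D_n)=P_t\ell(n)-P_t\ell(-n)\leq\osc P_t\ell$. This proves
\eqref{eq:reduction}.

\smallskip
\textit{Step 2: Decay of the mean.} By Assumption~\ref{ass:cdfi} and Markov's
inequality, there is a centred ball $\mathcal B\subset\C^{-\al_0}$ with
$\Prob(u(1;f)\in\mathcal B)\geq\frac12$ for every $f$. Let $\tau$ and $h$ be given
by Assumption~\ref{ass:overtake} for this ball.

Take an increasing $F$ with values in $[0,1]$ and $f,g\in\mathcal B$. Put
$x=1-P_\tau F(f)$ and $y=P_\tau F(g)$. The random variable
\[
 1-F(u(\tau;f))+F(u^h(\tau;g))
\]
is non-negative, and it is at least $1$ when $u(\tau;f)\preceq u^h(\tau;g)$. Taking
expectations and using \eqref{eq:CM} together with $F^2\leq F$, we find
\[
 \tfrac12\leq x+\ee^{\frac12\|h\|_{L^2}^2}\sqrt y.
\]
One of the two summands is at least $\frac14$, so
$x+y\geq\kappa:=\frac1{16}\ee^{-\|h\|_{L^2}^2}$. In other words,
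$P_\tau F(f)-P_\tau F(g)\leq1-\kappa$ on $\mathcal B\times\mathcal B$.

Two independent solutions with arbitrary initial data both lie in $\mathcal B$ at
time $1$ with probability at least $\frac14$. Hence
$\osc P_{1+\tau}F\leq1-\frac\kappa4$. After an affine normalisation, this says that
every bounded increasing $F$ satisfies
\[
 \osc P_{1+\tau}F\leq\big(1-\tfrac\kappa4\big)\osc F.
\]
The operators $P_t$ preserve increasing functions, by Assumption~\ref{ass:order},
and do not increase oscillations. So we can iterate, starting from
$F=P_{t_0}\ell$, which is increasing, and bounded by Assumption~\ref{ass:cdfi}.
We obtain
\[
 \osc P_t\ell\lesssim_{t_0}\ee^{-2\lambda_*t},
 \qquad \lambda_*=\frac{\kappa}{8(1+\tau)}.
\]
Inserting this in \eqref{eq:reduction} completes the proof.
\end{proof}

\begin{remark}\label{rem:mixing}
Suppose one quotes, as \cite{GT20} does, that the total variation distance between
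the laws of $u(t;f)$ and $u(t;g)$ decays exponentially, uniformly in $f$ and $g$.
Then $\osc P_t\ell=\osc P_{t-t_0}(P_{t_0}\ell)$ decays exponentially because
$P_{t_0}\ell$ is bounded. With these inputs Step~1 is the whole proof. Step~2 and
Assumption~\ref{ass:overtake} serve only to dispense with the mixing theorem.
\end{remark}

\section{Application to the stochastic quantisation equation}

We use three known facts, with $\al_*$ and $\al_0$ as in Theorem~\ref{thm:main}.
The first two are also used in \cite{GT20}. Some of the references are written
for a torus of one particular size, which affects only the constants.

\smallskip\noindent
\textbf{(F1) Well-posedness} (\cite{TW18} for $d=2$; \cite{Ha14,MW17} for $d=3$).
The solutions of \eqref{eq:sqe} form a white noise stochastic semi-flow on
$\C^{-\al_0}$ and depend continuously on the initial condition. For each $f$ and
$t>0$, $u_\eps(t;f)\to u(t;f)$ in probability in $\C^{-\al_0}$.

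\smallskip\noindent
\textbf{(F2) Coming down from infinity} (\cite[Corollary 3.10]{TW18} for $d=2$;
\cite[(1.27)]{MW17} for $d=3$). For $t_0\in(0,1]$, $\beta>\al_*$ and $q\geq1$, we
have $\sup_f\Exp\|u(t_0;f)\|_{-\beta}^q<\infty$.

\smallskip\noindent
\textbf{(F3) Change of variables} (\cite{DPD03} for $d=2$; \cite[Section 2]{JP23}
for $d=3$). There are random fields $\Gamma$, $A>0$, $B$, $Z_0$, $Z_1$, $Z_2$ built
from $\xi_\eps$, continuous in time and smooth in space, such that
$v=A(u_\eps-\Gamma)$ turns the equation in \eqref{eq:approx} into
\begin{equation}\label{eq:N}
 (\partial_t-\Delta)v=\mathcal N(v):=B\cdot\nabla v-A^{-2}v^3+Z_2v^2+Z_1v+Z_0,
\end{equation}
and such that
\begin{equation}\label{eq:K}
 K=\sup_{t\in[0,1]}\Big(\|A\|_{\frac23}+\|A^{-1}\|_\infty+\|B\|_{-\frac1{10}}
 +\sum_{k=0}^2\|Z_k\|_{-\frac35}\Big)
\end{equation}
and $\|\Gamma(0)\|_{-3/5}$ are bounded in probability as $\eps\to0$.

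\smallskip
We identify these fields for the reader who wishes to compare with the
references. Let $\mathcal L=\partial_t-\Delta+1$ and let $X$ be the stationary
solution of $\mathcal LX=\xi_\eps$. For $d=2$ one takes $\Gamma=X$, $A=1$, $B=0$ and
\[
 Z_2=-3X,\qquad Z_1=1-3(X^2-C_\eps),\qquad Z_0=2X-(X^3-3C_\eps X),
\]
and these converge in every H\"older space of negative exponent. For $d=3$, let
$a,b$ be the renormalisation constants of \cite{JP23}, so that $C_\eps-(a-b)$
converges, and let
\[
 \mathcal LY=X^2-a,\qquad\mathcal LW=X^3-3aX,\qquad
 \mathcal LV=3\ee^{3Y}\big(W(X^2-a)-b(X+W)\big).
\]
We take the stationary solutions, as in \cite[Section 1]{Ba23}; that paper and
\cite{BDFT23} treat any closed three-dimensional manifold. Then $A=\ee^{3Y}$,
$B=-6\nabla Y$ and $\Gamma=X-W+A^{-1}V$. The fields $Y,V$ converge in every
H\"older space of exponent below $1$, and $\Gamma,Z_k$ in every H\"older space of
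exponent below $-\frac12$. The linear term of \eqref{eq:approx} differs from that
in \cite{JP23} by $\mu u_\eps$ with $\mu$ bounded. This only adds $\mu$ to $Z_1$ and
$\mu A\Gamma$ to $Z_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Theorem~\ref{thm:general}.

\smallskip
Assumption~\ref{ass:cont}: This is part of (F1).

\smallskip
Assumption~\ref{ass:order}: The difference $w=u_2-u_1$ of two solutions of
\eqref{eq:approx} solves the linear equation
\[
 (\partial_t-\Delta)w=(3C_\eps+1-u_1^2-u_1u_2-u_2^2)\,w,
\]
whose coefficient is bounded on bounded time intervals. By the maximum principle,
$w(0)\geq0$ implies $w(t)\geq0$. Since $\rho_\eps\geq0$ and $\preceq$ is closed, the
claim follows as $\eps\to0$.

\smallskip
Assumption~\ref{ass:cdfi}: Apply (F2) and the Markov property at time $t-t_0$.

\smallskip
Assumption~\ref{ass:overtake}: Fix $r>0$. If $\|f\|_{-\al_0}\leq r$, then
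$\|f*\rho_\eps\|_{-3/5}\leq r$ because $\al_0\leq\frac35$. By (F3) and
\eqref{eq:product} there is $M\geq1$ such that, for all small $\eps$, the
following holds on an event $E_\eps$ of probability at least $\frac12$:
\[
 K\leq M\qquad\text{and}\qquad
 \big\|A(0)\big(f*\rho_\eps-\Gamma(0)\big)\big\|_{-\frac35}\leq M
 \quad\text{for all }\|f\|_{-\al_0}\leq r.
\]
Let $\tau$ and $H$ be the constants that Lemma~\ref{lem:overtake} associates with
$M$, and let $h=H\mathbf 1_{[0,\tau]\times\TT^d}$. Mollification in space does not
change $h$. Thus on $[0,\tau]$ the function $u^h_\eps$ solves \eqref{eq:approx} with
$H$ added to the right-hand side.

We transform both solutions with the \emph{same} fields, those built from the
unshifted noise:
\[
 v=A\big(u_\eps(\cdot\,;f)-\Gamma\big),\qquad
 \bar v=A\big(u^h_\eps(\cdot\,;g)-\Gamma\big).
\]
Then $v$ solves \eqref{eq:N}, and $\bar v$ solves \eqref{eq:N} with $AH$ added to the
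right-hand side. If $\|f\|_{-\al_0},\|g\|_{-\al_0}\leq r$, then
Lemma~\ref{lem:overtake} gives $v(\tau)\leq\bar v(\tau)$ on $E_\eps$. Since $A>0$,
\[
 \Prob\big(u_\eps(\tau;f)\preceq u^h_\eps(\tau;g)\big)\geq\tfrac12.
\]
By (F1) and \eqref{eq:CM}, this pair converges in probability to
$(u(\tau;f),u^h(\tau;g))$. As $\preceq$ is closed, the portmanteau theorem gives the
same lower bound for the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:attr}]
We use the pull-back construction of \cite{GT20}. For $s'<s<t$, the point
$u(t;s';0)$ lies in the range of $u(t;s;\cdot)$, whose diameter has the law of
$S(t-s)$. By Theorem~\ref{thm:main}, $u(t;s;0)$ therefore converges in
$L^p(\Omega;\C^{-\al})$ as $s\to-\infty$. Call the limit $\eta(t)$. It is stationary,
because the construction commutes with time translations of the noise.
Continuity gives $\eta(t)=u(t;\eta(0))$ for $t>0$, so
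$\sup_f\|u(t;f)-\eta(t)\|_{-\al}\leq S(t)$, which is the required estimate. As
$\eta(0)$ is independent of the noise after time $0$, its law is invariant. By the
estimate, there is no other invariant measure.
\end{proof}

\appendix

\section{Overtaking under a constant force}

The following lemma is deterministic. Over a short time $\tau$, the initial data
contribute at most order $\tau^{-3/10}$ to the solution. We choose a force whose
contribution is a large multiple of this, and check that the non-linearity is of
lower order.

\begin{lemma}\label{lem:overtake}
For each $M\geq1$ there are $\tau\in(0,1]$ and $H>0$ with the following property.
Suppose that the coefficients in \eqref{eq:N} satisfy $A>0$ and $K\leq M$, with $K$
as in \eqref{eq:K}. Let $v,\bar v\in C([0,\tau];C^2(\TT^d))$ solve
\[
 (\partial_t-\Delta)v=\mathcal N(v),\qquad
 (\partial_t-\Delta)\bar v=\mathcal N(\bar v)+AH,
\]
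with $\|v(0)\|_{-3/5},\|\bar v(0)\|_{-3/5}\leq M$. Then $v(\tau)\leq\bar v(\tau)$ on
$\TT^d$.
\end{lemma}

\begin{proof}
Put $|w|_t=t^{3/10}\|w\|_\infty+t^{9/10}\|w\|_{6/5}$. The standard smoothing
estimates for the heat semigroup give, for $0\leq s<t\leq1$,
\begin{equation}\label{eq:heat}
 |\ee^{(t-s)\Delta}w|_t\lesssim\Big(\frac t{t-s}\Big)^{\frac9{10}}
 \min\big\{\|w\|_{-\frac35},\,t^{\frac3{10}}\|w\|_\infty\big\}.
\end{equation}
If $|w|_s\leq N$, then interpolation gives
$\|w\|_{2/3}\lesssim\|w\|_\infty^{4/9}\|w\|_{6/5}^{5/9}\leq Ns^{-19/30}$, and
\[
 \|\nabla w\|_{\frac15}\lesssim Ns^{-\frac9{10}},\qquad
 \|w^2\|_{\frac23}\lesssim\|w\|_\infty\|w\|_{\frac23}\lesssim N^2s^{-\frac{14}{15}},
 \qquad\|w^3\|_\infty\leq N^3s^{-\frac9{10}}.
\]
By \eqref{eq:product} it follows that
\begin{equation}\label{eq:nonlin}
 \|\mathcal N(w)\|_{-\frac35}\lesssim_M(1+N)^3s^{-\frac{14}{15}}.
\end{equation}

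Let $H=c\tau^{-13/10}$, with $c$ and $\tau$ to be chosen. Duhamel's formula reads
$\bar v(t)=\ee^{t\Delta}\bar v(0)+G(t)+R(t)$, where
\[
 G(t)=H\int_0^t\ee^{(t-s)\Delta}A(s)\,\dd s,\qquad
 R(t)=\int_0^t\ee^{(t-s)\Delta}\mathcal N(\bar v)(s)\,\dd s.
\]
Set $N(t)=\sup_{0<s\leq t}|\bar v(s)|_s$. By \eqref{eq:heat} and \eqref{eq:nonlin}
there is $L$, depending only on $M$, such that for $t\leq\tau$
\[
 |\ee^{t\Delta}\bar v(0)|_t\leq L,\qquad
 |G(t)|_t\leq LHt^{\frac{13}{10}}\leq Lc,\qquad
 |R(t)|_t\leq L\tau^{\frac1{15}}(1+N(t))^3.
\]
Choose $c=2M(L+1)$, and then $\tau$ so small that $L\tau^{1/15}(L+Lc+2)^3<1$. The
function $N$ is continuous and tends to $0$ at $t=0$. It cannot reach the value
$L+Lc+1$ on $(0,\tau]$, since at such a time the three bounds would give
$N(t)<L+Lc+1$. Consequently $|R(\tau)|_\tau\leq1$. The same argument applies to $v$,
with $G$ replaced by $0$. Hence
\[
 \|\bar v(\tau)-G(\tau)\|_\infty\leq(L+1)\tau^{-\frac3{10}},\qquad
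 \|v(\tau)\|_\infty\leq(L+1)\tau^{-\frac3{10}}.
\]
Finally, $A\geq1/M$ and the positivity of the heat kernel give
$G(\tau)\geq H\tau/M=2(L+1)\tau^{-3/10}$. Therefore $\bar v(\tau)\geq v(\tau)$.
\end{proof}

\end{document}
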